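\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eqd}{\overset{d}{=}}

\title{Hypergraph limits: an edge-exposure approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elek and Szegedy proved that when the homomorphism densities of a sequence of
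$k$-uniform hypergraphs converge, their limits are the densities of a symmetric
measurable function $W\colon[0,1]^{2^k-2}\to[0,1]$. Earlier proofs go through
ultraproducts, regularity partitions, or the Aldous--Hoover theorem.

We give a short direct proof. The edges of a limiting random hypergraph are
exposed one at a time, in colexicographic order, and $W$ is the probability with
which one particular edge is accepted. The key step uses only the uniqueness of
best approximation in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lov\'asz and Szegedy~\cite{LS06} showed that the limiting homomorphism densities
of a convergent sequence of graphs are described by a symmetric measurable
function on the unit square. For $k$-uniform hypergraphs one needs a function of
$2^k-2$ variables, and three routes to it are known. Elek and Szegedy~\cite{ES12}
developed measure theory on ultraproducts. Zhao~\cite{Z15} combined a weak
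regularity lemma, two counting lemmas and martingale convergence in an induction
on $k$. Finally, as explained by Austin~\cite{Aus08} and by Diaconis and
Janson~\cite{DJ08}, the result follows from the representation theorem for
exchangeable arrays of Hoover~\cite{Hoo79} and Aldous~\cite{Ald81}; see also
Kallenberg~\cite[Ch.~7]{Kal05}.

Here we obtain the limit by running a sampling algorithm. Any random hypergraph
can be generated edge by edge, by tossing for each edge a coin whose bias is its
conditional probability given the earlier outcomes. We show that for a suitable
order of the edges this algorithm is already a hypergraphon. We assume
Kolmogorov's extension theorem for $\{0,1\}$-valued variables, Fubini's theorem,
and the basic properties of conditional expectation. Everything else is proved.

\subsection{Convergence and limit object}
We follow the notation of~\cite{Z15}. Fix $k\ge1$. Hypergraphs are $k$-uniform
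and are identified with their edge sets. For finite hypergraphs $F$ and $H$, let
$t(F,H)$ be the proportion of maps $V(F)\to V(H)$ under which all edges of $F$
become edges of $H$. Put $[k]=\{1,\dots,k\}$. Write $r_<(A)$ for the family of
nonempty proper subsets of $A$, and $r(A,m)$ for the family of its nonempty
subsets with at most $m$ elements. A subscript that is a family of indices denotes
restriction to those coordinates.

\begin{definition}
A \emph{hypergraphon} is a measurable function
$W\colon[0,1]^{r_<([k])}\to[0,1]$ that is \emph{symmetric}, that is, unchanged
when a permutation of $[k]$ acts on its coordinates. The density of a finite
hypergraph $F$ in $W$ is
\[
t(F,W):=\int_{[0,1]^{r(V(F),k-1)}}\prod_{e\in F}W(\bx_{r_<(e)})\,d\bx .
\]
Here $e$ is identified with $[k]$ by any bijection. A sequence of hypergraphs or
hypergraphons is \emph{convergent} if the density of each fixed $F$ converges
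along it.
\end{definition}

\begin{theorem}[Elek and Szegedy~\cite{ES12}]\label{thm:main}
Every convergent sequence $H_1,H_2,\dots$ of $k$-uniform hypergraphs admits a
hypergraphon $W$ with $\lim_n t(F,H_n)=t(F,W)$ for all finite $k$-uniform $F$.
\end{theorem}

\subsection{Analytic version and compactness}
Given $H$, cut $[0,1]$ into equal intervals labeled by $V(H)$, and let $W^H(\bx)$
indicate whether the labels of $x_{\{1\}},\dots,x_{\{k\}}$ form an edge. Then
$t(F,W^H)=t(F,H)$. So Theorem~\ref{thm:main} is a special case of the next
statement, which is the one we prove.

\begin{theorem}\label{thm:analytic}
Every convergent sequence $W_1,W_2,\dots$ of hypergraphons admits a hypergraphon
$W$ with $\lim_n t(F,W_n)=t(F,W)$ for all finite $k$-uniform $F$.
\end{theorem}

\begin{corollary}
Every sequence of hypergraphons has a subsequence converging to a hypergraphon.
The space of hypergraphons, with the topology generated by the functions
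$t(F,\cdot)$, is compact.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:analytic}, the vectors $(t(F,W))_F$ form a closed subset of a
countable power of $[0,1]$, which is compact and metrizable.
\end{proof}

\subsection{What is borrowed, and what is saved?}
The shortest earlier route we know is the probabilistic one, as presented by
Austin~\cite[\S3.3]{Aus08}, and it is the closest to ours. One adjoins an infinite
pool of auxiliary vertices and colors each small set of vertices by its entire
link into the pool. These colors range over uncountable spaces, so the theorem is
first generalized to Borel-colored hypergraphs of mixed rank. One then shows, rank
by rank, that the colors are jointly independent given those of lower rank.
Disintegration turns this into a tower of probability kernels, and a coding lemma
turns the kernels into functions of uniform variables.

We keep the passage to an infinite random hypergraph~\cite{Aus08,DJ08} and the
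pool of auxiliary vertices, which goes back to Kingman and Aldous~\cite{Ald81}.
Our Lemma~\ref{lem:local} is a one-bit form of the conditional independence just
mentioned, and its comparison of two $L^2$ norms is the argument
of~\cite[Lem.~1.3]{Kal05}. For a finitary use of that comparison
see~\cite{DTV}, and for a treatment of two-dimensional arrays through an ordered
Markov property see~\cite{CFGKL}. Generating random variables from their
successive conditional laws is Rosenblatt's construction~\cite{Ros52}, and the
second moment argument at the end of \S\ref{sec:exposure} is standard.

Our contribution is to order the single edges so that no link ever has to be
handled as a whole. Each edge is preceded by only finitely many members of its own
link. As a result, one explicit injection gives the independence we need, with no
approximation or martingale argument. The variable being predicted is a bit, so
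its conditional law is a number. Disintegration is then unnecessary, and coding
amounts to comparing two numbers. One rule covers all ranks, so there is no
induction on $k$ and no need for a colored version of the theorem. We do not
recover the additional information on regularity partitions found
in~\cite{ES12,Z15}.

\subsection{Organization}
An informal account of the case $k=3$ is given in \S\ref{sec:three}. The proof,
which does not depend on that account, occupies
\S\ref{sec:notation}--\ref{sec:exposure}. We define the order in
\S\ref{sec:notation}, study the biases of the coins in \S\ref{sec:local}, and toss
the coins in \S\ref{sec:exposure}.

\section{Exposing a 3-uniform hypergraph}\label{sec:three}

The limiting densities define a random hypergraph on the vertex set $\ZZ$. Treat
the nonpositive vertices as auxiliary, and group the triples according to their
sets of positive vertices. Expose the groups in the order
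\[
\emptyset,\ \ 1,\ \ 2,\ \ 12,\ \ 3,\ \ 13,\ \ 23,\ \ 123,\ \ 4,\ \ \dots,
\]
and within each group expose one triple at a time. A single uniform number $x_A$
has enough digits to supply all the coins of group $A$.

The bias of a coin in group $23$ could in principle depend on all earlier groups,
including $1$, $12$ and $13$. But to a triple in group $23$, the vertex $1$ looks
like one more auxiliary vertex, and infinitely many of those are already
available. So these three groups do not improve the prediction, and group $23$ is
a function of $x_\emptyset,x_2,x_3,x_{23}$ alone. In the same way, the bias for the
triple $ijl$ of positive vertices is a function of
$x_\emptyset,x_i,x_j,x_l,x_{ij},x_{il},x_{jl}$. Freezing $x_\emptyset$ leaves a
function of six variables, which is the limit.

\begin{example}
Take the triangles of a random graph $G$ on $\ZZ$ with edge probability $1/2$.
Almost surely, group $\emptyset$ reveals $G$ on the auxiliary vertices, and group
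$i$ reveals the auxiliary neighbors of $i$. In group $ij$ every outcome is forced
except one. At the first common auxiliary neighbor of $i$ and $j$, a fair coin
read from $x_{ij}$ decides whether $ij\in G$. The triple $ijl$ is then accepted
exactly when its three pair coins came up heads.
\end{example}

\section{Notation}\label{sec:notation}

\subsection{Infinite hypergraphs}
Let $\NN=\{1,2,\dots\}$ and $R=\{0,-1,-2,\dots\}$. Let $\cE$ be the set of
$k$-subsets of $\ZZ$, and let $\Omega=\{0,1\}^{\cE}$. For $g\in\Omega$ and an
injection $\pi\colon\ZZ\to\ZZ$, define $g^\pi\in\Omega$ by $g^\pi_e=g_{\pi e}$.
Thus $(g^\sigma)^\tau=g^{\sigma\tau}$. A random element $X$ of $\Omega$ is
\emph{exchangeable} if $X^\pi\eqd X$ for every injection $\pi$. Let $\Gamma$ be
the group of permutations of $\ZZ$ that fix $R$ pointwise.

\subsection{The order}
For $e\in\cE$ put $e^+=e\cap\NN$ and $e^-=e\cap R$. For finite $A\subseteq\ZZ$ put
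$w(A)=\sum_{i\in A}2^{\abs i}$. Declare $f<e$ if
\[
w(f^+)<w(e^+),\qquad\text{or}\qquad f^+=e^+\ \text{ and }\ w(f^-)<w(e^-).
\]
This is the colexicographic order for the vertex order $0,-1,-2,\dots,1,2,\dots$.
It compares the pairs $(w(e^+),w(e^-))$ of nonnegative integers lexicographically,
so it well-orders $\cE$. We write $X_{<e}=(X_f)_{f<e}$, and similarly $X_{\le e}$.

\begin{definition}
The \emph{local past} of $e\in\cE$ is
\[
L(e):=\{f\in\cE: f^+\subsetneq e^+\}\ \cup\
\{f\in\cE: f^+=e^+,\ w(f^-)<w(e^-)\}.
\]
\end{definition}

Every member of $L(e)$ precedes $e$. The group $\Gamma$ does not preserve the
order, but it does satisfy $L(\sigma e)=\sigma L(e)$ for all $\sigma\in\Gamma$.

\section{Limit and locality lemmas}\label{sec:local}

Fix a convergent sequence of hypergraphons $W_n$, and put $t(F)=\lim_n t(F,W_n)$.

\begin{lemma}[Limit lemma]\label{lem:limit}
There is an exchangeable $X$ with $\EE\prod_{e\in F}X_e=t(F)$ for every finite
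$F\subseteq\cE$.
\end{lemma}

\begin{proof}
Take independent uniform variables $x_A\in[0,1]$ for $A\in r(\ZZ,k)$, and set
$X^{(n)}_e=\one[x_e<W_n(\bx_{r_<(e)})]$. Then $X^{(n)}$ is exchangeable and
$\EE\prod_{e\in F}X^{(n)}_e=t(F,W_n)$. By inclusion--exclusion, all
finite-dimensional distributions of $X^{(n)}$ converge. Their limits are
consistent and invariant under injections, so Kolmogorov's extension theorem
provides $X$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Locality lemma]\label{lem:local}
For every $e\in\cE$ we have $\EE[X_e\mid X_{<e}]=\EE[X_e\mid X_{L(e)}]$ almost
surely.
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $e^-\subseteq\{-m,\dots,0\}$. Let $\pi\colon\ZZ\to\ZZ$ be an
injection that fixes $e^+\cup\{-m,\dots,0\}$ pointwise and sends all other
vertices below $-m$. Then $\pi e=e$. We claim that $\pi f\in L(e)$ whenever $f<e$.
If $w(f^+)<w(e^+)$, then $f^+\not\supseteq e^+$, so
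$(\pi f)^+=f^+\cap e^+\subsetneq e^+$. Otherwise $f^+=e^+$ and
$w(f^-)<w(e^-)<2^{m+1}$, so $\pi f=f\in L(e)$.

Write $\EE[X_e\mid X_{<e}]=h(X)$, where $h\colon\Omega\to[0,1]$ is Borel and reads
only the coordinates $f<e$. By the claim, $h(X^\pi)$ is a function of $X_{L(e)}$,
and hence of $X_{<e}$. By exchangeability,
\[
\norm{X_e-h(X^\pi)}_2=\norm{X^\pi_e-h(X^\pi)}_2=\norm{X_e-h(X)}_2 .
\]
But $h(X)$ is the unique function of $X_{<e}$ nearest to $X_e$ in $L^2$. So $h(X)$
almost surely equals $h(X^\pi)$, a function of $X_{L(e)}$, and the lemma follows.
\end{proof}

Conditional probabilities are defined only up to null sets. We now choose versions
that respect $\Gamma$ exactly.

\begin{lemma}[Symmetric biases]\label{lem:bias}
There are Borel functions $p_e\colon\Omega\to[0,1]$, for $e\in\cE$, such that
\begin{itemize}
\item[(a)] $p_e(g)$ depends only on $g_{L(e)}$;
\item[(b)] $p_e(X)=\PP(X_e=1\mid X_{<e})$ almost surely;
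\item[(c)] $p_e(g^\sigma)=p_{\sigma e}(g)$ for all $g\in\Omega$ and
$\sigma\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\Gamma$-orbit in $\cE$ has one member of the form $d=d^-\cup[j]$, where
$0\le j\le k$. Write $\EE[X_d\mid X_{L(d)}]=q(X)$, where $q\colon\Omega\to[0,1]$
is Borel and reads only the coordinates in $L(d)$. For $e$ in the orbit of $d$,
put
\[
p_e(g):=\frac1{j!}\sum_\tau q(g^\tau),
\]
where $\tau$ runs over the bijections $[j]\to e^+$, each extended to an element of
$\Gamma$. The extension does not matter, since $q$ reads only subsets of
$R\cup[j]$. As $\tau d=e$ and $\tau L(d)=L(e)$, we have (a), and exchangeability
shows that each $q(X^\tau)$ is a version of $\EE[X_e\mid X_{L(e)}]$. So (b)
follows from Lemma~\ref{lem:local}. For (c), note that $\sigma\tau$ runs over the
bijections $[j]\to(\sigma e)^+$.
\end{proof}

\section{Edge exposure}\label{sec:exposure}

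Distribute the binary digits of a number in $[0,1]$ among countably many infinite
subsequences. This gives Borel functions $\phi_S\colon[0,1]\to[0,1]$, indexed by
the finite sets $S\subseteq R$, that are independent and uniform under Lebesgue
measure.

Let $\bx=(x_A)$ have a coordinate in $[0,1]$ for each $A\subseteq\NN$ with
$\abs A\le k$, including $A=\emptyset$. Define $Y=Y(\bx)\in\Omega$ by recursion
along $<$:
\begin{equation}\label{eq:rule}
Y_e:=\one\bigl[\phi_{e^-}(x_{e^+})<p_e(Y)\bigr].
\end{equation}
This makes sense because $p_e$ reads only coordinates preceding $e$. For
$\sigma\in\Gamma$, define $\bx^\sigma$ by $x^\sigma_A=x_{\sigma A}$.

\begin{lemma}[Exposure lemma]\label{lem:exposure}
The map $Y$ has the following properties.
\begin{itemize}
\item[(i)] $Y_e$ is a Borel function of $(x_A)_{A\subseteq e^+}$.
\item[(ii)] $Y(\bx^\sigma)=Y(\bx)^\sigma$ for all $\bx$ and all $\sigma\in\Gamma$.
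\item[(iii)] If the $x_A$ are independent and uniform, then $Y\eqd X$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part is an induction along $<$. Part (i) follows from \eqref{eq:rule} and
Lemma~\ref{lem:bias}(a), since $f^+\subseteq e^+$ for all $f\in L(e)$.

For (ii), suppose that $Y(\bx^\sigma)$ and $Y(\bx)^\sigma$ agree before $e$. Then
$p_e(Y(\bx^\sigma))=p_{\sigma e}(Y(\bx))$ by Lemma~\ref{lem:bias}(a) and (c). Also
$\phi_{e^-}(x^\sigma_{e^+})=\phi_{(\sigma e)^-}(x_{(\sigma e)^+})$. So
\eqref{eq:rule} gives $Y_e(\bx^\sigma)=Y_{\sigma e}(\bx)$.

For (iii), recall that a law is determined by its finite-dimensional marginals. It
therefore suffices to show that $Y_{\le e}\eqd X_{\le e}$ for every $e$, and the
induction hypothesis gives $Y_{<e}\eqd X_{<e}$. The variables
$u_f=\phi_{f^-}(x_{f^+})$, $f\in\cE$, are independent and uniform, and $Y_{<e}$ is
a function of $u_{<e}$. Hence $\PP(Y_e=1\mid Y_{<e})=p_e(Y)$. By
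Lemma~\ref{lem:bias}(b), the same function $p_e$ gives the conditional law of
$X_e$ given $X_{<e}$. So $Y_{\le e}\eqd X_{\le e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Every $f\in L([k])$ has $f^+\subsetneq[k]$. By Lemma~\ref{lem:exposure}(i), we may
therefore write
\[
p_{[k]}(Y(\bx))=U_{x_\emptyset}(\bx_{r_<([k])}),
\]
where $U_a(\cdot)\in[0,1]$ is jointly Borel in $a\in[0,1]$ and its argument. For
$\sigma\in\Gamma$, Lemmas~\ref{lem:exposure}(ii) and~\ref{lem:bias}(c) give
\[
U_{x_\emptyset}(\bx^\sigma_{r_<([k])})=p_{[k]}(Y(\bx)^\sigma)=p_{\sigma[k]}(Y(\bx)).
\]
Taking $\sigma[k]=[k]$ shows that every $U_a$ is symmetric, and so is a
hypergraphon. Taking $\sigma[k]=e$ shows that, for every $k$-set
$e\subseteq\NN$, the rule \eqref{eq:rule} reads
\[
Y_e=\one\bigl[\phi_\emptyset(x_e)<U_{x_\emptyset}(\bx_{r_<(e)})\bigr].
\]

Let $F$ be a finite hypergraph, with its vertices placed in $\NN$. Integrate
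$\prod_{e\in F}Y_e$ first over the variables $x_e$ with $e\in F$, and last over
$x_\emptyset$. By Lemmas~\ref{lem:exposure}(iii) and~\ref{lem:limit},
\[
\int_0^1t(F,U_a)\,da=\EE\prod_{e\in F}Y_e=t(F).
\]
Densities are multiplicative over disjoint unions, so the same identity for two
disjoint copies of $F$ gives $\int_0^1t(F,U_a)^2\,da=t(F)^2$. Thus $t(F,U_a)$ has
variance zero, and it equals $t(F)$ for almost every $a$. There are only countably
many $F$ up to isomorphism, so some $a$ works for all of them. Take $W=U_a$.
\end{proof}

\end{document}
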